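\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\NPSPACE}{\ensuremath{\mathsf{NPSPACE}}}
\newcommand{\xor}{\oplus}

\title{On Phases of Unique Sink Orientations and Components of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An orientation of the hypercube graph is a \emph{unique sink orientation} (USO) if each of its faces has exactly one sink. The edges of any one dimension of a USO fall into classes called \emph{phases}, which are the smallest sets of such edges that can be reversed without losing this property. Borzechowski and Weber showed that deciding whether two edges share a phase is \PSPACE-complete, even for acyclic USOs, when the USO is given by a circuit. Their proof is a recursive gadget reduction from quantified Boolean formulas. We give a short proof without gadgets or a recursive construction. For every graph on $\{0,1\}^m$, a three-line formula defines an acyclic USO of dimension $2m+2$ whose phases in the last dimension correspond to the connected components of the graph. The theorem follows by taking the configuration graph of a Turing machine.
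\end{abstract}

\section{Introduction}

A \emph{unique sink orientation} (USO) directs the edges of the $n$-dimensional hypercube so that every face has exactly one sink. Such orientations first arose in the work of Stickney and Watson on linear complementarity problems~\cite{StickneyWatson}. Szab\'o and Welzl~\cite{SzaboWelzl} later made them a subject of their own, and they now serve as a common abstraction of several optimization problems.

To enumerate or sample USOs, one would like to move from one USO to another by reversing edges. Schurr~\cite{Schurr} determined when this is possible for edges of a single dimension. These edges are partitioned into \emph{phases}, and reversing a set of them gives a USO exactly if the set is a union of phases. The partition is generated by an easily tested relation, that of being \emph{in direct phase}.

Borzechowski and Weber~\cite{BW23} (see~\cite{BW25} for the journal version) proved that the transitive closure of this relation is nevertheless \PSPACE-complete to decide. The proof in~\cite{BW23} starts from a quantified Boolean formula. It uses two base gadgets for the truth values and two recursive gadgets for the quantifiers, and it carries five invariants through the recursion. The analysis of the universal quantifier relies on a lemma about flipping matchings, and that of the existential quantifier on checking the remaining pairs of edges for unwanted direct phases. We are not aware of a shorter proof in the literature.

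\subsection{Results}

We reprove their theorem, including the restrictions to acyclic USOs and antipodal edges. Our hard instances are even \emph{decomposable}, that is, every face of positive dimension has a dimension in which all its edges point the same way.

\begin{theorem}\label{thm:main}
It is \PSPACE-complete to decide, for a USO given by a Boolean circuit and two of its edges, whether the edges lie in the same phase. This remains true if the USO is promised to be acyclic and decomposable, and the edges are antipodal.
\end{theorem}

In Section~\ref{sec:structure} we turn an arbitrary graph into a USO whose phases in one dimension are the components of the graph. The orientation is so regular that its direct phases can be read off its definition. In Section~\ref{sec:completeness} we apply this to a configuration graph. The hardness proof uses only the definitions and the standard fact that one step of a Turing machine is computed by a small circuit.

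Several ingredients are known. Linking parallel edges by making the two facets between which they run disagree is also the mechanism behind the gadgets of~\cite{BW23}. Our orientation can be obtained by iterating the product construction of Schurr and Szab\'o~\cite{SchurrSzabo}. G\"artner and Thomas~\cite{GT15} earlier encoded space-bounded computations in USOs, to show that directed reachability and acyclicity are \PSPACE-complete. The hardness of connectivity in succinctly given graphs is classical~\cite{PY}, as is the observation that the steps of a deterministic computation may be treated as undirected~\cite{LP}. What we add is the orientation of Definition~\ref{def:construction} and the description of its phases.

\section{Preliminaries}

\subsection{Hypercubes and Orientations}

The \emph{$n$-cube} has vertex set $\{0,1\}^n$. Two vertices that differ only in coordinate $i$ are joined by an \emph{$i$-edge}. We write $\xor$ for addition modulo $2$ and $\bar v$ for the bitwise complement of $v$. The edges $\{v,w\}$ and $\{\bar v,\bar w\}$ are \emph{antipodal}. A \emph{face} is obtained by fixing some coordinates, and it \emph{spans} the remaining dimensions. Fixing only coordinate $i$, to $0$ or to $1$, gives the \emph{lower} or the \emph{upper $i$-facet}.

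We identify an orientation with its \emph{outmap} $O\colon\{0,1\}^n\to\{0,1\}^n$, where $O(v)_i=1$ means that the $i$-edge at $v$ points away from $v$. An $i$-edge points \emph{downwards} if it points into the lower $i$-facet. In the \emph{uniform} orientation $O(v)=v$, all edges point downwards.

\subsection{Unique Sink Orientations}

\begin{definition}
An orientation is a \emph{USO} if every face contains exactly one vertex that has no outgoing edge within that face. A face is \emph{combed} in a dimension $j$ that it spans if all its $j$-edges point the same way. An orientation is \emph{decomposable} if every face of positive dimension is combed in some dimension.
\end{definition}

The next lemma is well known; see~\cite{GT16} for decomposable orientations and~\cite{SzaboWelzl} for the second assertion, which holds in every USO. We include the proof for completeness.

\begin{lemma}\label{lem:decomposable}
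A decomposable orientation $O$ is an acyclic USO. Moreover, for any two vertices $v\neq w$ there is a dimension $j$ with $v_j\neq w_j$ and $O(v)_j\neq O(w)_j$.
\end{lemma}

\begin{proof}
A combed dimension splits a face into two halves, with all edges between them pointing into the same half. The sinks of the face are the sinks of that half, and no directed cycle meets both halves. The first assertion follows by induction on the dimension of the face. For the second, let $j$ be a combed dimension of the smallest face containing $v$ and $w$. Then $v_j\neq w_j$, so exactly one of the two vertices has an outgoing $j$-edge.
\end{proof}

\subsection{Phases}

We use Schurr's definition of phases~\cite{Schurr} in the form given in~\cite{BW23}.

\begin{definition}\label{def:phase}
Two $i$-edges $e,e'$ of a USO $O$ are \emph{in direct phase} if some endpoints $v\in e$ and $w\in e'$ satisfy
\begin{equation}\label{eq:direct}
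O(v)_j=O(w)_j\qquad\text{for every } j\neq i \text{ with } v_j\neq w_j .
\end{equation}
We then say that $v$ and $w$ \emph{certify} this. Being \emph{in phase} is the transitive closure of being in direct phase, and its equivalence classes are the \emph{$i$-phases}.
\end{definition}

\section{Phases and Connected Components}\label{sec:structure}

Let $G$ be an undirected graph on the vertex set $\{0,1\}^m$. Set $A(x,y)=1$ if $x$ and $y$ are equal or adjacent in $G$, and $A(x,y)=0$ otherwise. Let $n=2m+2$, and write the vertices of the $n$-cube as $(x,y,c,d)$ with $x,y\in\{0,1\}^m$ and $c,d\in\{0,1\}$.

We denote the $n$-edge from $(x,y,c,0)$ to $(x,y,c,1)$ by $[x,y,c]$. Its \emph{label} is $x$ if $c=0$, and $y$ if $c=1$. One may think of $x$ and $y$ as two registers, with $c$ selecting the one that holds the current vertex of $G$. We want to stay in the same phase when we overwrite the other register, and when we toggle $c$ while $A(x,y)=1$. Together, these two moves let us walk through $G$. The upper $n$-facet will provide the first move, and the lower $n$-facet the second.

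\subsection{The Construction}

\begin{definition}\label{def:construction}
The orientation $O_G$ of the $n$-cube is given by
\begin{align*}
O_G(x,y,c,0)&=(x,\;y,\;c\xor A(x,y),\;0),\\
O_G(x,y,0,1)&=(x,\;\bar y,\;0,\;1),\\
O_G(x,y,1,1)&=(\bar x,\;y,\;1,\;1).
\end{align*}
\end{definition}

This is the uniform orientation with three sets of edges reversed: the $c$-edges with $d=0$ and $A(x,y)=1$, the $y$-edges with $(c,d)=(0,1)$, and the $x$-edges with $(c,d)=(1,1)$. Here we name edges after the block of coordinates in which their endpoints differ.

\begin{lemma}\label{lem:uso}
The orientation $O_G$ is decomposable, and hence an acyclic USO.
\end{lemma}

\begin{proof}
Consider a face of positive dimension. If it contains a $d$-edge, it is combed, because all $d$-edges point downwards. If it lies in the facet $d=0$, all its $x$- and $y$-edges point downwards. So it is combed in any of these dimensions that it spans, and if it spans none, it is a single edge. If it lies in the facet $d=1$, all its $c$-edges point downwards. So it is combed in that dimension, or else $c$ is constant on it and it is combed in every dimension it spans.
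\end{proof}

\subsection{The Phases of the Construction}

\begin{lemma}\label{lem:direct}
The vertices $v=(x,y,c,0)$ and $w=(x',y',c',1)$ certify that their $n$-edges are in direct phase in $O_G$ if and only if
\begin{enumerate}
\item[(i)] $[x,y,c']$ and $[x',y',c']$ have the same label, and
\item[(ii)] $c=c'$ or $A(x,y)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We check~\eqref{eq:direct} block by block. Suppose that $c'=0$. In the first block the outmaps are $x$ and $x'$. They differ wherever $v$ and $w$ differ, so~\eqref{eq:direct} holds there exactly if $x=x'$. In the second block the outmaps are $y$ and $\overline{y'}$. They agree wherever $v$ and $w$ differ, so~\eqref{eq:direct} always holds there. For $c'=1$ the two blocks exchange their roles, and the condition is $y=y'$. In both cases we obtain~(i).

In dimension $n-1$ the outmaps are $c\xor A(x,y)$ and $c'$. If $c=c'$, nothing is required. If $c\neq c'$, they agree exactly if $A(x,y)=1$. This is~(ii).
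\end{proof}

\begin{theorem}\label{thm:components}
Two $n$-edges of $O_G$ are in phase if and only if their labels lie in the same connected component of $G$.
\end{theorem}

\begin{proof}
For the ``only if'' direction, it suffices to consider two distinct $n$-edges in direct phase. By Lemma~\ref{lem:decomposable}, the certifying vertices and their outmaps both differ in some dimension $j$, and~\eqref{eq:direct} forces $j=n$. We may therefore write these vertices as $v$ and $w$ in Lemma~\ref{lem:direct}. By~(i), the two edges have the labels of $[x,y,c]$ and $[x,y,c']$. If $c=c'$, these labels coincide. Otherwise they are $x$ and $y$, which are equal or adjacent by~(ii).

For the ``if'' direction, let $z\in\{0,1\}^m$. As $A(z,z)=1$, Lemma~\ref{lem:direct} with $v=(z,z,0,0)$ shows that $[z,z,0]$ is in direct phase with every $n$-edge labelled $z$. Hence edges with equal labels are in phase. If $x$ and $y$ are adjacent, the same lemma shows that $[x,y,0]$ and $[x,y,1]$ are in direct phase, and their labels are $x$ and $y$. The claim follows by walking along a path in $G$.
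\end{proof}

\section{\PSPACE-Completeness}\label{sec:completeness}

We keep the name that the decision problem has in~\cite{BW23}.

\begin{definition}
An instance of \emph{2IP} consists of two edges of the $n$-cube and a Boolean circuit of size polynomial in $n$, which is promised to compute the outmap of a USO. The question is whether the two edges are in phase.
\end{definition}

The upper bound is the standard argument, also used in~\cite{BW23}.

\begin{lemma}\label{lem:membership}
2IP belongs to \PSPACE.
\end{lemma}

\begin{proof}
Guess a chain of direct phases from one edge to the other, one link at a time, storing only the current link. Each link is verified by evaluating the circuit at four vertices. This takes nondeterministic polynomial space, and $\NPSPACE=\PSPACE$ by Savitch's theorem~\cite{Savitch}.
\end{proof}

\begin{theorem}\label{thm:hardness}
2IP is \PSPACE-hard under polynomial-time many-one reductions, even for acyclic decomposable USOs and antipodal edges.
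\end{theorem}

\begin{proof}
Let $M$ be a deterministic Turing machine that decides some language in polynomial space, and let $\alpha$ be an input. Encode the configurations of $M$ within its space bound, in the usual way, by bitstrings of a common length $m\geq|\alpha|$ that is polynomial in $|\alpha|$. We let every encoding begin with $01$, so that neither $s=0^m$ nor $t=1^m$ is a configuration. For $z\in\{0,1\}^m$ define
\[
\sigma(z)=\begin{cases}
\text{the initial configuration on }\alpha & \text{if } z=s,\\
t & \text{if $z$ is an accepting configuration},\\
\text{the successor of } z & \text{if $z$ is any other configuration that has one},\\
z & \text{otherwise}.
\end{cases}
\]
Let $G$ be the undirected graph that joins $z$ to $\sigma(z)$ whenever the two differ.

Let $W$ be the set of strings from which iterating $\sigma$ leads to $t$. Then $M$ accepts $\alpha$ exactly if $s\in W$. Every string in $W$ is connected to $t$ in $G$. Since $\sigma(t)=t$, we have $z\in W$ if and only if $\sigma(z)\in W$, so no edge of $G$ leaves $W$. Thus $W$ is the component of $t$.

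The reduction outputs $O_G$ and the antipodal edges $[s,s,0]$ and $[t,t,1]$, whose labels are $s$ and $t$. By Lemma~\ref{lem:uso}, $O_G$ is an acyclic decomposable USO. By Theorem~\ref{thm:components}, the two edges are in phase if and only if $s\in W$, that is, if and only if $M$ accepts $\alpha$.

Finally, $\sigma$ performs at most one step of $M$, so a circuit for it can be built in time polynomial in $m$. We have $A(x,y)=1$ exactly if $x=y$, $\sigma(x)=y$ or $\sigma(y)=x$. Definition~\ref{def:construction} therefore yields a circuit for $O_G$ from two copies of the circuit for $\sigma$ and $O(m)$ further gates.
\end{proof}

Lemma~\ref{lem:membership} and Theorem~\ref{thm:hardness} together prove Theorem~\ref{thm:main}.

\subsection{Implications}

Because $G$ is arbitrary in Theorem~\ref{thm:components}, the construction also gives an unconditional bound when the outmap is available only through an oracle.

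\begin{corollary}
For even $n\geq4$, a deterministic algorithm needs at least $2^{n-4}$ evaluations of the outmap in the worst case to decide whether two antipodal edges of an $n$-dimensional decomposable USO are in phase.
\end{corollary}

\begin{proof}
Let $n=2m+2$, and let $G$ consist of two cliques, one on the strings starting with $0$ and one on those starting with $1$. Then $[0^m,0^m,0]$ and $[1^m,1^m,1]$ are not in phase in $O_G$, but they are once any edge $\{x,y\}$ between the cliques is added to $G$. Adding it changes the outmap only at the four vertices $(x,y,c,0)$ and $(y,x,c,0)$ with $c\in\{0,1\}$. These sets of four vertices are disjoint for the $2^{2m-2}=2^{n-4}$ choices of $\{x,y\}$, and a correct algorithm run on $O_G$ must query a vertex in each of them.
\end{proof}

\section{Conclusion}

The phases of a single dimension can represent the components of any graph, and this alone accounts for the hardness of 2IP. The orientations involved are otherwise very tame: their sink is always $(0^m,0^m,1,0)$, regardless of the graph. Our argument does depend on the freedom to choose $A$ arbitrarily. It would be interesting to know the complexity of 2IP when the USO is given by a P-matrix linear complementarity problem instead of a circuit.

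\end{document}
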